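\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}
\newcommand{\lms}{\mathop{\overline{\lim}}\limits}
\newcommand{\lmi}{\mathop{\underline{\lim}}\limits}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\begin{document}

\title[Large Deviations on Half-Line: a Direct Proof]
{Large Deviations on Half-Line: a Direct Proof for Random Walk and
Compound Poisson Processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klebaner and Mogulskii that,
under Cram\'er's condition near zero, Random Walk and Compound Poisson
processes on $[0,\infty)$ satisfy the Extended Large Deviation Principle
in the weighted Borovkov metric. The trajectory is replaced by a polygon
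with vertices at successive exit times, and the upper bound follows from
Chebyshev's inequality for the rate function of this polygon. One
argument covers both processes. The only result on large deviations
taken as known is Cram\'er's lower bound on the real line.
\end{abstract}

\maketitle

\section{\bf Introduction}

When the Laplace transform of the increments of a process is finite only
near zero, a jump of size proportional to time need not be negligible on
the exponential scale. The rate function for trajectories is then finite
on some discontinuous functions, and the uniform metric is too strong.
Lynch and Sethuraman \cite{LS} used a weak topology instead. Borovkov
and Mogulskii \cite{BM10}, \cite{BM12} used the distance between graphs,
and introduced the {\it Extended Large Deviation Principle} (ELDP), in
which the upper bound involves shrinking neighbourhoods of a set in
place of its closure. On $[0,1]$ the ELDP is proved in \cite{BM12} for
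Random Walk, in \cite{M16} for Compound Poisson processes, and in
\cite{M17} for L\'evy processes. On the half-line, after results under
stronger moment conditions in \cite{DP} and \cite{KLM15}, it was
obtained by Klebaner and Mogulskii \cite{KM}, and then extended to
L\'evy processes in \cite{KLM20}. This paper gives a new proof of the
main theorem of \cite{KM}.

Let $\xi$ be a non-degenerate random variable with $\EE\xi=0$ that
satisfies Cram\'er's condition

\medskip
$[{\bf C}_0]$. {\it $\EE e^{\lambda\xi}<\infty$ for all $\lambda$ in a
neighbourhood of zero.}
\medskip

\noindent
Let $S_k$ be the sum of $k$ independent copies of $\xi$, and let $s(t)$
be the linear interpolation of the values $s(k)=S_k$, $k\ge0$. Let
$\xi(t)$ be a Compound Poisson process, possibly with a linear drift;
when dealing with it we put $\xi=\xi(1)$. The two families under study
are
$$
 s_n(t):=\frac{s(tn)}{x(n)},\qquad \xi_T(t):=\frac{\xi(tT)}{x(T)},
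 \qquad t\ge0,
$$
where $x(n)\sim n$ and $x(T)\sim T$. Both are set to zero for $t<0$.

The proof in \cite{KM} transfers the ELDP from a bounded interval to the
half-line, and so rests on \cite{BM12} and \cite{M16}. Here we work on
the half-line from the start. We inscribe in the trajectory a polygon
that has a new vertex each time the time or the position has changed by
a small fixed amount. Unlike a polygon on a non-random grid, it cannot
miss a narrow peak. Its rate function is a sum of independent terms, one
for each link, and each term, before division by $T$, has exponential
moments of all orders below $1$ that are bounded in $T$. The upper bound
follows from this by Chebyshev's inequality.

Section 2 describes the space and the polygons. The theorem is stated
and its proofs are compared in Section 3. It is deduced from four lemmas
in Section 4, and these are proved in Sections 5--8.

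\section{\bf The space $(\V,\rho)$. Inscribed polygons.}

The space $\V$ consists of the functions $f:\R\to\R$ that vanish on
$(-\infty,0]$, have finite variation on bounded intervals, and whose
value $f(t)$ lies between $f(t-)$ and $f(t+)$ for every $t$. The
{\it graph} $\Gamma_f$ is the curve formed by the points $(t,\alpha)$
with $\alpha$ in the closed segment between $f(t-)$ and $f(t+)$.
Borovkov's metric $\rho_\B(f,g)$ is the Hausdorff distance between
$\Gamma_f$ and $\Gamma_g$ for the norm $\max\{|t|,|\alpha|\}$ on $\R^2$.
Put
$$
 \hat f(t):=\frac{f(t)}{1+|t|},\qquad
 \rho(f,g):=\rho_\B(\hat f,\hat g),\qquad
 \|f\|:=\sup_t|\hat f(t)|.
$$
Directly from the definitions,
\begin{equation}\label{norm}
 \rho(f,g)\le\|f-g\|,\qquad \|f\|\le\|g\|+\rho(f,g).
\end{equation}
Neither $\rho$ nor the Borel sets it generates distinguish functions
with the same graph. We may therefore take $\xi(t)$ to be
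right-continuous.

Let $0=t_0<t_1<\dots<t_K$. A {\it polygon} with these nodes is a
continuous $g\in\V$ that is linear on each $[t_{k-1},t_k]$ and constant
on $[t_K,\infty)$. It is {\it inscribed} in $f$ if $g(t_k)=f(t_k)$ for
all $k$. The nodes form a {\it $\delta$-partition} for $f$ if, for each
$k$, we have $t_k-t_{k-1}\le\delta$ and all values of $f$ on
$[t_{k-1},t_k]$ are at distance at most $\delta$ from the segment with
ends $f(t_{k-1})$ and $f(t_k)$. This segment may be arbitrarily long.

\section{\bf The rate function. Statement of the main result.}

Put
$$
 A(\lambda):=\log\EE e^{\lambda\xi},\qquad
 \Lambda(\alpha):=\sup_\lambda\{\lambda\alpha-A(\lambda)\},
$$
and let $(\lambda_-,\lambda_+)\ni0$ be the interior of the interval on
which $A$ is finite. Both functions are non-negative, and
$A(0)=A'(0)=\Lambda(0)=0$. Hence for each $\eps>0$ we can fix
$c=c(\eps)>0$ with $A(\pm2c)\le c\eps$. Then
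$\Lambda(\alpha)\ge2c|\alpha|-c\eps$, so that
\begin{equation}\label{lin}
 \Lambda(\alpha)\ge c|\alpha|\quad\mbox{for}\quad|\alpha|\ge\eps .
\end{equation}

Write $f\in\V$ as $f=f_a+f_{s+}-f_{s-}$, where $f_a$ is the absolutely
continuous part and $f_{s\pm}$ are the positive and negative variations
of the singular part, jumps included; all three vanish at $0$. With the
convention $\infty\cdot0=0$, let
$$
 J_0^U(f):=\int_0^U\Lambda(f_a'(t))\,dt
 +\lambda_+f_{s+}(U)+|\lambda_-|f_{s-}(U),\qquad
 J(f):=\lim_{U\to\infty}J_0^U(f).
$$
For a polygon this reads
\begin{equation}\label{pol}
 J(g)=\sum_{k=1}^K(t_k-t_{k-1})\,
 \Lambda\Big(\frac{g(t_k)-g(t_{k-1})}{t_k-t_{k-1}}\Big).
\end{equation}
We need two properties of $J$, proved in Section 5.

\medskip
{\bf Lemma 3.1.} {\it Let $f\in\V$ and $J(f)<\infty$.

I. Every polygon $g$ inscribed in $f$ satisfies $J(g)\le J(f)$.

II. For all $\eps>0$ and $t\ge0$ we have
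$|f(t)|\le\max\{\eps t,\ J(f)/c(\eps)\}$.}
\medskip

For $B\subset\V$ let $(B)$ be its interior and $(B)_\eps$ its open
$\eps$-neighbourhood in the metric $\rho$. Put $J(B):=\inf_{f\in B}J(f)$,
with $J(\emptyset)=\infty$, and
$J(B+):=\lim_{\eps\downarrow0}J((B)_\eps)$.

\medskip
{\bf Theorem 3.1} (Klebaner and Mogulskii \cite{KM}). {\it Let
$B\subset\V$ be measurable.

I. For Random Walk,
\begin{align*}
 \lms_{n\to\infty}\frac1n\log\PP(s_n\in B)&\le-J(B+),\\
 \lmi_{n\to\infty}\frac1n\log\PP(s_n\in B)&\ge-J((B)).
\end{align*}

II. For the Compound Poisson process,
\begin{align*}
 \lms_{T\to\infty}\frac1T\log\PP(\xi_T\in B)&\le-J(B+),\\
 \lmi_{T\to\infty}\frac1T\log\PP(\xi_T\in B)&\ge-J((B)).
\end{align*}}

Let us compare the proof below with the earlier one. The argument of
\cite{KM} takes four results for a bounded interval as known: the upper
bound of the ELDP, the existence of finite $\eps$-nets outside events of
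arbitrarily small exponential order, the local principle at continuous
functions, and the representation of $J$ as a supremum over inscribed
polygons. None of them is used here. Nor do we use the lower
semi-continuity of $J$; since it is usually required of a rate function,
it is verified in the Appendix. Among later papers, \cite{V} takes the
ELDP of \cite{BM12} as its starting point, and the functional principle
of \cite{BB} is a local one, on $[0,1]$, under additional conditions on
oscillations.

Several of our devices are borrowed. Bounding an exponential moment of
the action of an inscribed polygon is how Freidlin and Wentzell
\cite[Ch.~3, \S2]{FW} treat the Wiener process, with a non-random grid.
Exponential bounds for $\Lambda(\xi)$ are applied to Random Walk in
\cite[\S5.1]{DZ} and \cite{BM11}. The division of time into geometric
slices in Section 7, including the choice of their ratio, follows
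Garivier \cite[Theorem~1]{G}. The lower bound uses the familiar
repetition of blocks from subadditive proofs of Cram\'er's theorem, see
\cite{BZ}, and Lemma 3.1 is a standard convexity estimate. Discretising
a path at exit times is also classical. What we add is the observation
that, with these times as nodes, the scheme of \cite{FW} works under
$[{\bf C}_0]$ and gives the exact upper bound in the metric $\rho$.

\section{\bf Proof of Theorem 3.1.}

We prove both parts at once. For Random Walk put $X(t)=s(t)$,
$\TT=\{0,1,2,\dots\}$ and $T=n$. For the Compound Poisson process put
$X(t)=\xi(t)$ and $\TT=[0,\infty)$. In both cases $X$ has stationary
independent increments on $\TT$. Let
$$
 z_T(t):=\frac{X(tT)}{T},\qquad Z_T:=\frac{T}{x}\,z_T,\qquad x=x(T),
$$
with $z_T(t)=0$ for $t<0$, so that $Z_T$ is $s_n$ or $\xi_T$.

Besides the strong Markov property of $X$ on $\TT$, two classical facts
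are used. The first is Doob's inequality: for a non-negative
right-continuous submartingale $Y$ on $\TT$, and $r\in\TT$, $a>0$, we
have $\PP(\sup_{t\le r}Y(t)\ge a)\le\EE Y(r)/a$. The second is
Cram\'er's lower bound \cite[Theorem~2.2.3]{DZ}: for all $\alpha\in\R$
and $\nu>0$
\begin{equation}\label{cramer}
 \lmi_{m\to\infty}\frac1m\log\PP(|S_m-\alpha m|<\nu m)\ge-\Lambda(\alpha).
\end{equation}

We need three more lemmas. The first is deterministic and serves both
bounds.

\medskip
{\bf Lemma 4.1.} {\it Let $f\in\V$ and $\delta>0$.

I. For every $U>0$ there is a $\delta$-partition for $f$ with $t_K=U$.

II. Let $g$ be the polygon inscribed in $f$ along a $\delta$-partition,
and suppose that $|\hat f(t)|\le\eps$ for $t\ge t_K$. Then
$$
 \rho(f,g)\le\max\{2\eps,\ \delta(1+\|g\|)\}.
$$}

{\bf Lemma 4.2.} {\it I. For all $r>0$ and $y>0$
\begin{equation}\label{max}
 \PP\big(\Lambda(X(t)/t)>y\ \mbox{ for some }t\in\TT,\ t\ge r\big)
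 \le2e^{-ry}.
\end{equation}

II. For an integer $h\ge\EE\xi^2$ let
$$
 \sigma:=h\wedge\inf\{t\in\TT:|X(t)|>h\},\qquad
 \gamma:=\sigma\Lambda(X(\sigma)/\sigma).
$$
For each $\theta\in(0,1)$ we have $\EE e^{\theta\gamma}\le C_\theta$,
where $C_\theta<\infty$ depends only on $\theta$.}

\medskip
{\bf Lemma 4.3.} {\it For every polygon $g$ and every $\eps>0$
$$
 \lmi_{T\to\infty}\frac1T\log\PP(\|Z_T-g\|<\eps)\ge-J(g).
$$}

\begin{proof}[Proof of Theorem 3.1]
Given $\eps\in(0,1)$ and $N\in(0,\infty)$, put
\begin{equation}\label{const}
 c:=c(\eps),\qquad U:=\frac{N}{c\eps},\qquad V:=1+\frac Nc,\qquad
 \delta:=\frac{\eps}{1+V}.
\end{equation}
By part II of Lemma 3.1,
\begin{equation}\label{level}
 J(f)\le N\quad\mbox{implies}\quad\|f\|\le V\ \mbox{ and }\
 \sup_{t\ge U}|\hat f(t)|\le\eps .
\end{equation}

$(i)$. {\it Upper bound.} We may assume $J(B+)>0$. Take
$0<N<J(B+)$, then $\eps\in(0,1)$ with $J((B)_{3\eps})>N$, the constants
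(\ref{const}), and an integer $K$ with $K\delta\ge U+N/c$. None of these
depends on $T$. Put $h:=\lceil\delta T\rceil$, and let $T$ be so large
that
$$
 \EE\xi^2\le h\le2\delta T,\qquad |T/x-1|\,(V+2\eps)<\eps .
$$
Define stopping times with values in $\TT$ by $\tau_0:=0$ and
$$
 \tau_k:=(\tau_{k-1}+h)\wedge
 \inf\{t\in\TT:\ t>\tau_{k-1},\ |X(t)-X(\tau_{k-1})|>h\},
$$
and write
$$
 \sigma_k:=\tau_k-\tau_{k-1}>0,\qquad
 \eta_k:=X(\tau_k)-X(\tau_{k-1}),\qquad
 \gamma_k:=\sigma_k\Lambda(\eta_k/\sigma_k).
$$
Let $g_T$ be the polygon inscribed in $z_T$ with nodes
$\tau_0/T,\dots,\tau_K/T$.

These nodes form a $2\delta$-partition for $z_T$. Indeed,
$\sigma_k\le h$, and $|X(t)-X(\tau_{k-1})|\le h$ for
$t\in\TT\cap[\tau_{k-1},\tau_k)$. So the values of $X$ on
$\TT\cap[\tau_{k-1},\tau_k]$ lie in the closed $h$-neighbourhood of the
segment with ends $X(\tau_{k-1})$ and $X(\tau_k)$. This neighbourhood is
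an interval, and hence contains the interpolated values of the Random
Walk as well.

Consider the event
$$
 E_T:=\{J(g_T)\le N\}\cap
 \{|X(t)|\le\eps t\ \mbox{ for all }t\in\TT,\ t\ge UT\}.
$$
By (\ref{pol}), $TJ(g_T)=\gamma_1+\dots+\gamma_K$, and by the strong
Markov property the $\gamma_k$ are independent copies of $\gamma$. By
(\ref{lin}), $|X(t)|>\eps t$ implies $\Lambda(X(t)/t)>c\eps$. Thus
Chebyshev's inequality and Lemma 4.2 give, for $\theta\in(0,1)$,
\begin{equation}\label{bad}
 1-\PP(E_T)\le C_\theta^K e^{-\theta NT}+2e^{-NT}.
\end{equation}

We show that $Z_T\notin B$ on $E_T$. For each $k$, either $\sigma_k=h$,
or $|\eta_k|\ge h>\sigma_k$, and then $\gamma_k\ge c|\eta_k|\ge ch$ by
(\ref{lin}). In both cases $\sigma_k+\gamma_k/c\ge h$. Summing over $k$,
we obtain on $E_T$
$$
 \tau_K/T\ge K\delta-N/c\ge U.
$$
Since $\tau_K\in\TT$, it follows that $|X(t)|\le\eps t$ for all real
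$t\ge\tau_K$. Also $\|g_T\|\le V$ by (\ref{level}). Lemma 4.1 now gives
$\rho(z_T,g_T)\le2\eps$, and then by (\ref{norm})
$$
 \rho(Z_T,z_T)\le|T/x-1|\,\|z_T\|\le|T/x-1|\,(V+2\eps)<\eps .
$$
So $\rho(Z_T,g_T)<3\eps$. But $g_T\notin(B)_{3\eps}$, because
$J(g_T)\le N$. Hence $Z_T\notin B$.

Therefore $\PP(Z_T\in B)$ is at most the right-hand side of (\ref{bad}),
and
$$
 \lms_{T\to\infty}\frac1T\log\PP(Z_T\in B)\le-\theta N.
$$
Let $\theta\uparrow1$ and $N\uparrow J(B+)$.

$(ii)$. {\it Lower bound.} Let $f\in(B)$ and $J(f)<\infty$. Take
$N:=J(f)+1$, then $\eps\in(0,1)$ with $(f)_{3\eps}\subset B$, and the
constants (\ref{const}). Inscribe a polygon $g$ in $f$ along a
$\delta$-partition that ends at $U$. By Lemma 3.1, $J(g)\le J(f)$.
Applying (\ref{level}) to $f$ and to $g$, we get $\rho(f,g)\le2\eps$
from Lemma 4.1. Thus $\|Z_T-g\|<\eps$ implies $Z_T\in B$, and by
Lemma 4.3
$$
 \lmi_{T\to\infty}\frac1T\log\PP(Z_T\in B)\ge-J(g)\ge-J(f).
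$$
Taking the supremum over $f$ completes the proof.
\end{proof}

\section{\bf Proof of Lemma 3.1.}

\begin{proof}
I. Let $A(\lambda)<\infty$. Then $\lambda_-\le\lambda\le\lambda_+$ and
$\lambda f_a'-A(\lambda)\le\Lambda(f_a')$. Comparing the three
components of $f$ separately, we get for $0\le u<t$
$$
 \lambda(f(t)-f(u))-(t-u)A(\lambda)\le J_0^t(f)-J_0^u(f).
$$
For $u=t_{k-1}$, $t=t_k$, the supremum of the left-hand side over
$\lambda$ is the $k$-th term of (\ref{pol}). Sum over $k$.

II. If $|f(t)|>\eps t$, then (\ref{lin}) and part I, for a polygon with
one link, give $c|f(t)|\le t\Lambda(f(t)/t)\le J(f)$.
\end{proof}

\section{\bf Proof of Lemma 4.1.}

\begin{proof}
I. The function $f$ has one-sided limits everywhere. By compactness,
$[0,U]$ can be divided into finitely many intervals of length at most
$\delta$ such that $f$ oscillates by at most $\delta$ in the interior of
each. Cut every interval at its midpoint. On each closed half, all
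values of $f$, except possibly the one at the old endpoint, are within
$\delta$ of the value at the new endpoint. So the halves form a
$\delta$-partition.

II. The points $(t_k,f(t_k))$ lie on both $\Gamma_f$ and $\Gamma_g$ and
cut these curves into arcs. The ordinates of the $k$-th arc of
$\Gamma_g$ fill the segment $I_k$ with ends $f(t_{k-1})$ and $f(t_k)$.
The ordinates of the $k$-th arc of $\Gamma_f$ cover $I_k$, since the arc
is connected, and are within $\delta$ of $I_k$, by the definition of a
$\delta$-partition. Hence every point of either arc belongs to a pair
$(t,\alpha)\in\Gamma_f$, $(u,g(u))\in\Gamma_g$ with $t,u\ge0$,
$|t-u|\le\delta$ and $|\alpha-g(u)|\le\delta$. The ordinates of the
corresponding points of $\Gamma_{\hat f}$ and $\Gamma_{\hat g}$ differ by
$$
 \Big|\frac{\alpha}{1+t}-\hat g(u)\Big|
 =\frac{|\alpha-g(u)+(u-t)\hat g(u)|}{1+t}\le\delta(1+\|g\|).
$$
Beyond the last vertex, the ordinates of both $\Gamma_{\hat f}$ and
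$\Gamma_{\hat g}$ lie in $[-\eps,\eps]$, so points with the same
abscissa are at most $2\eps$ apart. For $t<0$ the graphs coincide.
\end{proof}

\section{\bf Proof of Lemma 4.2.}

\begin{proof}
Throughout, $t$ ranges over $\TT$.

I. Let $\alpha>0$ and $\Lambda(\alpha)>y$. Choose $\lambda$ with
$\lambda\alpha-A(\lambda)>y$; since $A\ge0$, we have $\lambda>0$. If
$X(t)\ge\alpha t$ for some $t\ge r$, then the martingale
$e^{\lambda X(t)-tA(\lambda)}$, of mean one, exceeds $e^{ry}$. By Doob's
inequality,
$$
 \PP(X(t)\ge\alpha t\ \mbox{ for some }t\ge r)\le e^{-ry}.
$$
These events increase as $\alpha$ decreases, so the same bound holds for
their union over all $\alpha>0$ with $\Lambda(\alpha)>y$. Negative
$\alpha$ are treated symmetrically, and (\ref{max}) follows.

II. Let $y>1$, $q:=1-1/y$ and $\ell:=\lceil y^2\rceil$, so that
$q^\ell\le e^{-y}$. By Doob's inequality for $X^2$,
$$
 \PP(\sigma\le q^\ell h)\le
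 \PP\Big(\sup_{t\le q^\ell h}|X(t)|\ge h\Big)
 \le\frac{q^\ell h\,\EE\xi^2}{h^2}\le e^{-y}.
$$
If $\sigma>q^\ell h$, then $r<\sigma\le r/q$ for one of the $\ell$
numbers $r=qh,\dots,q^\ell h$, and $\gamma>y$ implies
$\Lambda(X(\sigma)/\sigma)>qy/r$. For each $r$ this has probability at
most $2e^{-qy}=2e^{1-y}$, by (\ref{max}). Therefore
$$
 \PP(\gamma>y)\le(1+2e\lceil y^2\rceil)\,e^{-y},\qquad y>1.
$$
It remains to substitute this into
$\EE e^{\theta\gamma}=1+\theta\int_0^\infty e^{\theta y}\PP(\gamma>y)\,dy$.
\end{proof}

\section{\bf Proof of Lemma 4.3.}

\begin{proof}
Let $g$ have slope $\alpha_k$ on $[t_{k-1},t_k]$, $1\le k\le K$, and put
$L:=\max_k|\alpha_k|$. We may assume that $J(g)<\infty$. Fix
$\nu\in(0,\eps)$ and consider the events
\begin{align*}
 H_k&:=\Big\{|X(m)-\alpha_km|<\nu m,\ \ \sup_{0\le t\le m}|X(t)|\le M\Big\},\\
 H&:=\{|X(t)|\le M+\nu t\ \mbox{ for all }t\ge0\}.
\end{align*}
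By (\ref{cramer}) we can choose first an integer $m$, and then $M$, so
large that
$$
 \PP(H_k)\ge e^{-m(\Lambda(\alpha_k)+\nu)}\quad(1\le k\le K),
 \qquad\PP(H)\ge1/2 .
$$
The last inequality holds for large $M$ because $X$ is locally bounded
and, by (\ref{max}) and (\ref{lin}), $X(t)/t\to0$ almost surely.

Put $p:=\lceil t_KT/m\rceil$. For $0\le j<p$, say that the block
$[jm,(j+1)m]$ has type $k$ if $t_{k-1}T\le jm<t_kT$. There are at most
$(t_k-t_{k-1})T/m+1$ blocks of type $k$. Let $D_T$ be the event that the
shifted process $X(jm+\cdot)-X(jm)$ satisfies $H_k$ whenever the $j$-th
block has type $k$, and satisfies $H$ for $j=p$. These requirements are
independent, so by (\ref{pol})
\begin{equation}\label{blocks}
 \lmi_{T\to\infty}\frac1T\log\PP(D_T)\ge-J(g)-\nu t_K .
\end{equation}

Put $G(t):=Tg(t/T)$. On $D_T$ the increment of $X-G$ over a block is at
most $\nu m$ in absolute value, unless the block has one of the $K$
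points $t_1T,\dots,t_KT$ in its interior; in that case it is at most
$\nu m+2Lm$. Inside a block, $X-G$ stays within $M+Lm$ of its initial
value. After time $pm$ the function $G$ is constant and $H$ applies.
Hence on $D_T$
$$
 |X(t)-G(t)|\le\nu t+C\quad\mbox{for all }t\ge0,\qquad C:=M+(2K+1)Lm .
$$
Thus $\|z_T-g\|\le\nu+C/T$, and
$$
 \|Z_T-g\|\le\frac Tx\Big(\nu+\frac CT\Big)+\Big|\frac Tx-1\Big|\,\|g\|.
$$
The right-hand side is non-random and tends to $\nu<\eps$. So
$D_T\subset\{\|Z_T-g\|<\eps\}$ for large $T$. Apply (\ref{blocks}) and
let $\nu\downarrow0$.
\end{proof}

\section{\bf Appendix.}

The following known fact \cite[Lemma~3.1]{KM} is not used above.

\medskip
{\bf Lemma 9.1.} {\it If $\rho(f_n,f)\to0$ in $\V$, then
$J(f)\le J_*:=\lmi_{n\to\infty}J(f_n)$.}

\begin{proof}
We have $f_n(t)\to f(t)$ at $t=0$ and at the continuity points of $f$.
Fix such a point $U>0$ and a finite set $F\subset(\lambda_-,\lambda_+)$
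containing $0$. For a Borel function $\varphi:[0,U)\to F$ we claim that
\begin{equation}\label{dual}
 \int_{[0,U)}\varphi\,df-\int_0^UA(\varphi(t))\,dt\le J_* .
\end{equation}
Suppose first that $\varphi=\mu_k$ on $[t_{k-1},t_k)$, where $t_0=0$ and
$t_1<\dots<t_K=U$ are continuity points of $f$. The left-hand side is
then the limit of
$$
 \sum_{k=1}^K\big[\mu_k(f_n(t_k)-f_n(t_{k-1}))-(t_k-t_{k-1})A(\mu_k)\big],
$$
and this sum is at most $J(f_n)$ by Lemma 3.1. Finite unions of such
intervals form an algebra that generates the Borel sets of $[0,U)$. So
any $\varphi$ agrees with a step function of this kind outside a set of
arbitrarily small measure $dt+|df|$, and (\ref{dual}) follows.

The measures $dt$, $df_{s+}$, $df_{s-}$ are carried by three disjoint
Borel sets that partition $[0,U)$. Let $\varphi$ equal, respectively, the
smallest maximiser of $\lambda f_a'(t)-A(\lambda)$ over $F$, $\max F$
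and $\min F$ on these sets. Then (\ref{dual}) becomes
$$
 \int_0^U\max_{\lambda\in F}\{\lambda f_a'(t)-A(\lambda)\}\,dt
 +(\max F)f_{s+}(U)+|\min F|f_{s-}(U)\le J_* .
$$
Let $F$ increase to a countable dense subset of $(\lambda_-,\lambda_+)$.
By convexity of $A$, the integrand increases to $\Lambda(f_a'(t))$, and
monotone convergence gives $J_0^U(f)\le J_*$. Finally, let $U\to\infty$.
\end{proof}

\end{document}
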